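\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=72pt]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Cos}{Cos}
\DeclareMathOperator{\Dih}{Dih}
\DeclareMathOperator{\Pet}{Pet}
\DeclareMathOperator{\Grid}{Grid}

\title{Cubic vertex-transitive graphs of girth eight and nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify by signature the cubic vertex-transitive graphs of girth $8$ and $9$ that are not arc-transitive. Together with the work of Conder and Nedela on the arc-transitive case, this extends the classification of cubic vertex-transitive graphs from girth $7$ to girth $9$. In girth $8$ there are thirteen possible signatures, and we describe the graphs for each of them. In girth $9$ the graph belongs to one of three infinite families, or is one of three graphs of orders $60$, $60$ and $120$. The proofs use no computer calculations.
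\end{abstract}

\maketitle

\section{Introduction}

A short cycle in a cubic vertex-transitive graph is repeated at every vertex, and this leaves so little freedom that graphs of small girth can be classified. This was done for girth at most $5$ by Eiben, Jajcay and \v{S}parl \cite{EJS} and by Poto\v{c}nik and Vidali \cite{PV19}, and for girth $6$ by Poto\v{c}nik and Vidali \cite{PV22}. The last paper also lists the signatures of the graphs of girth $7$, $8$ and $9$ in the census \cite{PSV}, which reaches $1280$ vertices, and leaves the analysis of these three girths open. Lek\v{s}e and Toledo \cite{LT} settled girth $7$, which to our knowledge is the largest girth treated so far. Here we settle the other two.

For arc-transitive graphs the answer is known. Conder and Nedela \cite{CN} showed, with the aid of a computer, that a cubic arc-transitive graph of girth $g\le 9$ is either one of finitely many graphs, of order at most $570$, or arises from a quotient of the triangle group $\Delta(2,3,g)$ or, for $g=8$, of $\gen{x,y\mid x^2,y^3,[x,y]^4}$. We therefore consider only graphs that are not arc-transitive.

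The colouring of edges by orbits used below follows \cite{LT}. Reading girth cycles as relators is the method of \cite{CFP,CN}, and the groups $\gen{a,b\mid a^2,ab^iab^jab^k}$ that we meet were studied by Campbell, Coxeter and Robertson \cite{CCR}. The sporadic graphs below are small enough to lie in the census \cite{PSV}; the new point is that there are no others. We first fix some terminology.

\medskip
\noindent
{\sc Graphs.}
Unless we say otherwise, graphs are finite, simple and connected. A \emph{girth cycle} is a shortest cycle. The \emph{signature} of a cubic vertex-transitive graph lists, in nondecreasing order, the numbers of girth cycles through the three edges at a vertex \cite{PV19}. We write $\Pet(n,k)$ for a generalised Petersen graph and $\Dih(k)$ for the dihedral group of order $2k$.

If $H$ is generated by involutions $a,b,c$, its Cayley graph is denoted by $\Cay(H;a,b,c)$. Suppose instead that $H=\gen{a,b}$ with $a^2=1$, and that $R\le H$ is trivial or is generated by an involution that centralises $a$ and inverts $b$. Then $\Cos(H,R;a,b)$ is the graph on the cosets $hR$ in which $hR$ is adjacent to $haR$ and $hb^{\pm1}R$. For $R=1$ we write $\Cay(H;a,b)$. We name the following relations for two generators:
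\[
O:\ b^8=1,\qquad P^\pm:\ (abab^{\pm1})^2=1,\qquad Z^\pm:\ ab^3a=b^{\pm3},
\]
and the following for three involutions:
\[
O_c:\ (ab)^4=1,\qquad P_b:\ (abcb)^2=1,\qquad Z_c:\ c(aba)c=bab,\qquad S:\ (ab)^2=(ac)^3 .
\]
The relations $O_a$, $P_c$, $Z_a$ and so on are obtained by permuting the letters cyclically.

\medskip
\noindent
{\sc Maps and truncations.}
A map has \emph{type} $\{p,q\}$ if its faces have length $p$ and its vertices have valency $q$. It is \emph{rotary} if it admits a one-step rotation about every vertex and every face. A \emph{dihedral scheme} on a graph, possibly with parallel edges, arranges the arcs leaving each vertex in an unoriented cycle. It is \emph{arc-transitive} if the automorphisms preserving it are transitive on arcs. The \emph{truncation} has the arcs as its vertices, and joins each arc to its inverse and to its two neighbours in the scheme \cite{PV19}.

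\medskip
\noindent
{\sc Special graphs.}
For $\Lambda\le\ZZ^2$, the graph $\Grid(\Lambda)$ has vertex set $(\ZZ^2/\Lambda)\times\{0,1\}$ and edges
\[
(p,0)\sim(p+(1,0),0),\qquad (p,1)\sim(p+(0,1),1),\qquad (p,0)\sim(p,1).
\]
We call $\Lambda$ \emph{admissible} if it has finite index, is invariant under $(i,j)\mapsto(j,i)$ or under $(i,j)\mapsto(-j,i)$, and contains no nonzero $(i,j)$ with $|i|+|j|\le5$, or with $ij=0$ and $|i|+|j|\le7$.

The graph $W(k)$ has vertex set $\ZZ_5\times\ZZ_{4k}$ and edges $(i,2j)\sim(i\pm2^j,2j+1)$ and $(i,2j+1)\sim(i,2j+2)$.

Let $F_m=\gen{a,b\mid a^2=1,\ (ab)^3=b^m}$. Choose $a_0,b_0\in A_5$ such that $a_0,b_0,a_0b_0$ have orders $2,5,3$, and let $r_0$ be the unique element of $A_5$ that centralises $a_0$ and inverts $b_0$. In $\Dih(5)$ let $s$ be a reflection and $\rho$ a nontrivial rotation. We define five graphs, indexed by their orders:
\begin{align*}
X_{48}&=\Cay(F_4;a,b),\\
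X_{60}&=\Cay\bigl(S_3\times\Dih(5);\,((1\,2),s),\,(1,s\rho),\,((1\,3),\rho s)\bigr),\\
Y_{60}&=\Cay(\gen{a,b\mid a^2,\ abab^2ab^3};a,b),\\
Y_{120}&=\Cay(A_5\times\ZZ_2;\,(a_0,0),\,(b_0,1)),\\
Y'_{60}&=\Cos(A_5\times\ZZ_2,\gen{(r_0,0)};\,(a_0,0),\,(b_0,1)).
\end{align*}

Our main results are the following two theorems.

\begin{theorem}\label{th:8}
Let $\Gamma$ be a cubic vertex-transitive graph of girth $8$ that is not arc-transitive. Then one of the following holds.
\begin{enumerate}
\item The signature is $(0,1,1)$, and $\Gamma$ is the truncation of an $8$-regular graph with respect to an arc-transitive dihedral scheme.
\item The signature is $(2,2,4)$, $(3,3,4)$ or $(5,5,6)$, and $\Gamma\cong\Grid(\Lambda)$ for an admissible $\Lambda$.
\item The signature is $(3,4,5)$ and $\Gamma\cong X_{60}$.
\item The signature is $(4,6,6)$ and $\Gamma\cong W(k)$ for some $k\ge3$.
\item The signature is $(6,6,6)$ and $\Gamma\cong X_{48}$.
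\item The signature is $(8,8,8)$ and $\Gamma\cong\Pet(26,5)$.
\item The signature appears in Table~\ref{tab}, and $\Gamma$ is $\Cos(H,R;a,b)$ or $\Cay(H;a,b,c)$, where $H$ satisfies one of the sets of relations listed for that signature. These relations account for all girth cycles.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\begin{tabular}{lll}
\toprule
signature & $\Cos(H,R;a,b)$ & $\Cay(H;a,b,c)$\\
\midrule
$(1,1,2)$ & $P^\pm$ & $P_b$;\quad $O_aO_c$\\
$(1,2,3)$ & & $P_bO_c$\\
$(2,2,2)$ & $OP^\pm$ & $P_bO_b$;\quad $O_aO_bO_c$\\
$(2,3,3)$ & $Z^\pm$ & $Z_c$;\quad $P_aP_b$;\quad $P_bO_bO_c$;\quad $S$\\
$(3,3,4)$ & & $SO_a$;\quad $SO_c$\\
$(4,4,4)$ & $Z^\pm P^\pm$ & $Z_cP_c$;\quad $Z_cO_aO_b$;\quad $P_aP_bO_aO_b$;\quad $P_aP_bP_c$;\quad $SO_aO_c$\\
\bottomrule
\end{tabular}
\medskip
\caption{Juxtaposed relations hold simultaneously, semicolons separate alternatives, and signs are chosen independently.}\label{tab}
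\end{table}

\begin{theorem}\label{th:9}
Let $\Gamma$ be a cubic vertex-transitive graph of girth $9$ that is not arc-transitive. Then one of the following holds.
\begin{enumerate}
\item The signature is $(0,1,1)$, and $\Gamma$ is the truncation of a $9$-regular graph with respect to an arc-transitive dihedral scheme.
\item The signature is $(2,2,2)$, and $\Gamma$ is the skeleton of a map of type $\{9,3\}$. Moreover, $\Gamma$ is $\Cay(H;a,b,c)$ with $(abc)^3=1$, or $\Cos(H,R;a,b)$ with $(ab^2)^3=1$.
\item The signature is $(2,3,3)$, and $\Gamma$ is the truncation of the skeleton of a rotary map of type $\{3,9\}$, with respect to the scheme that joins arcs four steps apart around a vertex.
\item The signature is $(6,6,6)$, and $\Gamma$ is $Y_{60}$ or $Y_{120}$.
\item The signature is $(8,8,8)$, and $\Gamma\cong Y'_{60}$.
\end{enumerate}
\end{theorem}

We also show that the graphs in items (2)--(6) of Theorem~\ref{th:8} and items (4)--(5) of Theorem~\ref{th:9} are vertex-transitive of the stated girth, and that every listed signature occurs. The other items have the same limitation as the families of truncations and maps in \cite{LT}: a particular member may have smaller girth, or further girth cycles, and we do not enumerate the members.

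Section~\ref{sec:cycles} determines the relations that a girth cycle can impose. Sections~\ref{sec:grid} and~\ref{sec:rest} find which of them can hold together in girth $8$. Section~\ref{sec:nine} treats the exceptional relations in girth $9$, and Section~\ref{sec:proof} assembles the proofs.

\section{Possible girth cycles}\label{sec:cycles}

Throughout, $\Gamma$ is a cubic graph of girth $g\in\{8,9\}$ and $v$ is a vertex. The group $G\le\Aut(\Gamma)$ acts on the left and is transitive on vertices but not on arcs. We use the following result for two of the signatures.

\begin{theorem}[{\cite[Theorems 3.6 and 3.11]{PV19}}]\label{th:PV}
A cubic vertex-transitive graph of girth $g$ and signature $(0,1,1)$ is the truncation of a $g$-regular graph, possibly with parallel edges, with respect to an arc-transitive dihedral scheme. One of signature $(2,2,2)$ is the skeleton of a map of type $\{g,3\}$.
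\end{theorem}

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item A path of length $5$ in $\Gamma$ lies on at most one girth cycle.
\item $\Gamma$ has at least $30$ vertices if $g=8$, and at least $46$ if $g=9$.
\item If a group has a central subgroup of index dividing $N$, then $h\mapsto h^N$ is an endomorphism of the group.
\end{enumerate}
\end{lemma}

\begin{proof}
Two girth cycles sharing a path of length $5$ would give a cycle of length at most $2g-10<g$. Part (2) is the Moore bound. Part (3) is Schur's description of the transfer \cite[10.1.3]{Rob}.
\end{proof}

We use two kinds of \emph{frame}. The first is a triple $(a,b,c)$ of involutions in $\Aut(\Gamma)$ such that $av,bv,cv$ are the neighbours of $v$. The second is a pair $(a,b)$ of automorphisms such that $av,bv,b^{-1}v$ are the neighbours of $v$ and $a^2v=v$.

A word $s_1\cdots s_k$ in the elements of a frame and their inverses describes the walk $v,s_1v,s_1s_2v,\dots$, and every walk from $v$ arises in this way. The walk does not backtrack precisely when the word is \emph{reduced}, that is, when no two consecutive letters are mutually inverse or both belong to $\{a,a^{-1}\}$. We use three consequences without further comment.
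\begin{itemize}
\item No nonempty reduced word of length less than $g$ is trivial.
\item When $a^2=1$, the number of girth cycles that a relator of length $g$ \emph{contributes} to the edge $\{v,sv\}$ is the number of distinct cyclic shifts of the relator and its inverse that begin with $s$.
\item A frame generates a vertex-transitive group. So if it satisfies the defining relations of a group of order less than $2|V(\Gamma)|$, then $\Gamma$ is the Cayley graph of that group.
\end{itemize}

If $G_v$ fixes the neighbours of $v$, then $G_v=1$ by connectivity, and $G$ is generated by a frame. Otherwise $G_v$ has orbits of lengths $1$ and $2$ on the neighbours. Hence either $G$ is regular, is generated by a frame $(a,b,c)$ and has three edge orbits, or $G$ has two edge orbits, one of which is a perfect matching.

Given a $G$-invariant perfect matching, we call its edges \emph{red} (R) and the other edges \emph{blue} (B). The \emph{pattern} of a cycle containing red edges is the cyclic sequence of the lengths of its maximal blue segments. We call $\Gamma$ \emph{woven} if $g=8$ and, for some such matching, every path coloured RBRBR lies on an $8$-cycle of pattern $(1,1,1,1)$.

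\subsection{Graphs with two edge orbits}

\begin{lemma}\label{lem:222}
If $g=9$, then a path coloured {\rm RBBR} lies on at most one girth cycle of pattern $(2,2,2)$.
\end{lemma}

\begin{proof}
The group $G$ is transitive on these paths, so suppose that each lies on two such cycles. Let $(u_i)$ be a blue cycle and let $w_i$ be the red neighbour of $u_i$. Let $q,q'$ be the red neighbours of the two vertices at blue distance $2$ from $w_0$. By Lemma~\ref{lem:basic}(1), the two cycles through $w_0u_0u_1u_2w_2$ leave $w_0$ along different blue edges. So $q$ and $q'$ are both at blue distance $2$ from $w_2$, and likewise from $w_{-2}$. As $q\ne q'$ and $w_2\ne w_{-2}$, the blue cycle through $q$ has length $8$, a contradiction.
\end{proof}

If $G_v\ne1$, then $G$ is transitive on blue arcs. The stabiliser of a blue cycle then induces the full dihedral group on it, and the kernel $N$ of this action has order $|G_v|/2$.

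\begin{lemma}\label{lem:big}
If $|G_v|>2$, then every girth cycle is blue or $\Gamma$ is woven.
\end{lemma}

\begin{proof}
Let $uw$ be a red edge with $u$ on the blue cycle fixed pointwise by $N$. Some element of $N$ interchanges the blue edges at $w$. Indeed, otherwise the kernel at one end of any red edge is contained in the kernel at the other end, and connectivity gives $N=1$. It follows that $G$ is transitive on directed paths coloured RBBRB, and on those coloured RBRBR.

Let $C$ be a girth cycle with a red edge. Suppose that $C$ has a blue segment of length at least $3$. The corresponding kernel fixes this segment and the red edges at its ends, so it fixes $C$ pointwise by Lemma~\ref{lem:basic}(1). This contradicts the previous paragraph. So the pattern of $C$ is $(1,2,2)$, $(1,1,1,2)$, $(2,2,2)$ or $(1,1,1,1)$.

In the first two cases $C$ contains, in one direction of travel, two paths coloured RBBRB or two coloured RBRBR. An automorphism taking one to the other preserves $C$ and rotates it, which these patterns do not allow. In the third case $N$ produces a second cycle through a path coloured RBBR, contrary to Lemma~\ref{lem:222}. In the last case $\Gamma$ is woven.
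\end{proof}

Now let $|G_v|\le2$. If $G_v=1$, let $(a,b)$ be the frame generating $G$. If $G_v=\gen r$ has order $2$, let $b\in G$ rotate the blue cycle through $v$ by one step, and let $a\in G$ reverse the red edge at $v$. Then $r$ inverts $b$. As $G_v=G_{av}$, it commutes with $a$, and $a^2\in\{1,r\}$. We are free to replace $b$ by $b^{-1}$ and $a$ by $ar$.

In both cases $b$ has order at least $g$. Put $d=aba^{-1}$. Conjugation by $a$ takes $b$ to $d$, and takes $d$ to $b$ if $a^2=1$ and to $b^{-1}$ if $a^2=r$. The element $r$, when present, inverts $d$.

\begin{lemma}\label{lem:two}
Let $|G_v|\le2$ and let $C$ be a girth cycle that is not blue. If $g=8$, then, up to the replacements above, one of the following holds:
\begin{enumerate}[\rm(i)]
\item $bd=db$;
\item $(db^{\pm1})^2=1$;
\item $a^2=1$ and $d^3=b^{\pm3}$;
\item $a^2=1$, and $(ab)^3=b^4$ or $(ab^2)^3=b^3$;
\item $a^2=r$, $d^2=b^4$ and $b^{10}=1$.
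\end{enumerate}
If $g=9$, then $a^2=1$, and $(ab^2)^3=1$, $(ab)^3=b^5$ or $abab^2ab^3=1$; the last occurs only if $G_v=1$. Except in case {\rm(i)}, the relation of length $g$ describes a cycle in the $G$-orbit of $C$.
\end{lemma}

\begin{proof}
Note that $bd=db$ and $d^3=b^{\pm3}$ have length $8$, so both are impossible when $g=9$. We move $C$ so that it starts with the red edge at $v$, and distinguish cases by the number of red edges.

\emph{One red edge.} Here $a\in\gen b G_v$. So $d=b^{\pm1}$, a relation of length $4$.

\emph{Two red edges.} Here $d^ib^j\in G_v$ with $|i|+|j|=g-2$. If $d^ib^j=r$, then $d^i=rb^{-j}$ and $b^j=d^{-i}r$ square to $1$. The order of $b$ then divides $2\gcd(i,j)\le6$, which is impossible. So $d^ib^j=1$, and conjugating by $a$ gives $b^{\pm i}d^j=1$. If $i$ and $j$ are coprime, then $b\in\gen d$ and (i) holds.

Otherwise $g=8$, and $d^2=b^{\pm4}$ or $d^3=b^{\pm3}$. Conjugate by $a$. The first relation gives $b^6=1$ if $a^2=1$, and $b^{10}=1$ if $a^2=r$. The second gives $b^6=1$ if $a^2=r$. This leaves (iii) and (v), since replacing $a$ by $ar$ inverts $d$.

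\emph{Four red edges.} Here $d^eb^fd^{e'}b^j\in G_v$, with $e,f,e'\in\{\pm1\}$ and $|j|=g-7$. Suppose that this word equals $r$. If $e'=-e$, then $b^f$ is conjugate to the involution $rb^{-j}$. If $e'=e$, then $b^{-j}=d^{-e}(rb^f)d^e$ is an involution. Either way $b^4=1$. So the word is trivial.

Let $g=8$. If $e'=e$ and $j=f$, we have (ii). Otherwise, starting at another red edge if necessary, we have $e'=-e$, so $d$ centralises or inverts $b$. If $d$ inverts $b$, then conjugation by $a$ shows that $b$ inverts $d$. Then $b^{-2}=dbd^{-1}b^{-1}=d^2$ is both centralised and inverted by $d$, and $b^4=1$. So (i) holds.

Let $g=9$, where we may take $j=2$. Suppose that $e'=-e$. Then $d^ebd^{-e}=b^{k}$ with $k=\pm2$. So $d$ normalises $\gen b$, hence $b$ normalises $\gen d$, and the commutator $b^{k-1}$ lies in $\gen d$. For $k=2$ this gives $bd=db$. For $k=-2$ it gives $b^3=b^{-6}$, so $b$ and $d$ have order $9$ and $d^3=b^{\pm3}$.

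Suppose that $e'=e$, so that $(d^eb^f)^2=b^{f-2}$. If $f=1$, then $b$ commutes with $d$. If $f=-1$, then $b^3$ is central in $\gen{b,d}$, and we conjugate by $a$. When $a^2=1$ we obtain $(b^ed^{-1})^2=d^{-3}$. Since $b^ed^{-1}$ is inverse or conjugate to $d^eb^{-1}$, this gives $d^3=b^{\pm3}$. When $a^2=r$ we obtain $(b^{-e}d^{-1})^2=d^{-3}$. Modulo the centre of $\gen{b,d}$ we then have $b^3=d^3=(db)^2=(db^{-1})^2=1$. The first three relations define $A_4$, in which $db^{-1}$ has order $3$, so all four define the trivial group. Hence $bd=db$. Thus four red edges do not occur when $g=9$.

\emph{Three red edges.} If $ab^iab^jab^k=r$, then $(ar)b^{-i}(ar)b^j(ar)b^{-k}=1$. So we may assume that
\[
ab^iab^jab^k=1,\qquad |i|+|j|+|k|=g-3 .
\]
Suppose that two exponents sum to zero, say $j=-i$. If $a^2=1$, then $b^k$ is conjugate to $a$, and $b$ has order at most $2|k|<g$. If $a^2=r$, then $a$, of order $4$, is conjugate to the involution $b^{-k}r$. So no two exponents sum to zero. If two are equal, say $i=j>0$, then
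\begin{equation}\label{eq:central}
(ab^i)^3=b^{i-k},\quad\text{and this element commutes with $a$.}
\end{equation}

Suppose that $G_v\ne1$ and that $C$ has a blue segment of length at least $3$. The involution that reflects the blue cycle and reverses this segment preserves $C$, by Lemma~\ref{lem:basic}(1). So the pattern is not $(1,2,3)$. For the patterns $(1,1,3)$ and $(1,1,4)$ this involution reverses a red edge, whence $a^2=1$.

If $a^2=r$, we are thus left with \eqref{eq:central} for $i=2$ and $k\in\{\pm1,2\}$. Since $b^{2-k}$ commutes with $r$, we have $b^{2(2-k)}=1$, which forces $k=2$ and $g=9$. Now $a^4=(ab^2)^3=(a\cdot ab^2)^2=1$, so $\gen{a,b^2}$ is a quotient of $S_4$. Then $b$ has order at most $8$, a contradiction. Hence $a^2=1$.

In \eqref{eq:central}, the pairs $(i,k)=(1,3),(2,1),(1,4)$ make $b^2,b,b^3$ central, respectively, and give relations shorter than $g$. The other pairs give the relations in the statement.

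There remains the pattern $(1,2,3)$, where we may take $i=1$, $|j|=2$ and $|k|=3$. The cyclic shifts of the relator give
\begin{equation}\label{eq:123}
d=b^{-k}ab^{-j},\qquad d^j=b^{-1}ab^{-k},\qquad d^k=b^{-j}ab^{-1}.
\end{equation}
Multiplying the last two gives $(d^{j+k}b)^2=1$, which has length $8$ if $j$ and $k$ have opposite signs. If $(j,k)=(-2,-3)$, then $d=d^{-2}d^3=b^{-1}d^4b^{-2}$, so $ab^4a=bdb^2=b^4ab^4$. Then $b^4$ is conjugate to $a$, and $b^8=1$. So $(j,k)=(2,3)$.
\end{proof}

\subsection{Graphs with three edge orbits}

\begin{lemma}\label{lem:three}
Let $G$ be regular and generated by a frame $(a,b,c)$. Up to a permutation of the letters, every girth cycle is described by one of the following relations:
\begin{enumerate}[\rm(i)]
\item for $g=8$, by $O_c$, $P_b$, $Z_c$, $S$ or $(ab)^2=(bc)^2$, and in the last case $\Gamma$ is woven;
\item for $g=9$, by $(abc)^3=1$ or $(cac)(bcb)(aba)=1$.
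\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be a least frequent letter of the relator, and colour the $c$-edges red.

Let $g=8$, so that $c$ occurs at most twice. If it does not occur, we have $O_c$. If it occurs once, then $c$ is a reflection in $\gen{a,b}$, and $(abc)^2=1$. The pattern $(2,4)$ gives $c(ab)c=(ab)^{\pm2}$, whence $(ab)^3=1$. The pattern $(3,3)$ gives $c(aba)c\in\{aba,bab\}$, which is $P_a$ or $Z_c$. The pattern $(1,5)$ gives $cac\in\{babab,ababa\}$, that is, $(ac)^2=(ab)^3$ or $(ca)^2=(ab)^2$. The last relator contains $acaca$, $ababa$ and $acaba$ cyclically, so $\Gamma$ is woven with the $a$-edges red.

Let $g=9$. No five cyclically consecutive letters form a palindrome, since otherwise the remaining four would form an involution, giving a relation of length at most $8$. So every blue segment has length $1$, $2$ or $4$. As $c$ occurs between one and three times, the pattern is $(2,2,2)$ or $(1,1,4)$. In the first case $abcba$ and $bacab$ are forbidden, and we get $(abc)^3$. In the second case the two single letters differ, so we may write the relator as $cacbcw$. Since $acbca$ is forbidden, $w=baba$.
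\end{proof}

\section{Girth $8$: signatures $(2,2,4)$, $(3,3,4)$, $(5,5,6)$ and $(8,8,8)$}\label{sec:grid}

This section deals with the woven graphs.

\begin{lemma}\label{lem:woven}
If $\Gamma$ is woven, then $\Gamma\cong\Grid(\Lambda)$ for an admissible $\Lambda$.
\end{lemma}

\begin{proof}
Contract the red edges and attach a square to each $8$-cycle of pattern $(1,1,1,1)$. Each path coloured BRB lies on exactly one such cycle. So four squares meet cyclically at every vertex, and the two blue edges from one end of a contracted edge are opposite. We obtain a closed flat surface $\mathbb R^2/\Lambda$, where $\Lambda$ is a group of symmetries of the square tiling acting freely.

The vertices of $\Gamma$ correspond to the pairs consisting of a vertex of the surface and one of the two directions at it. The lifts of the elements of $G$ normalise $\Lambda$. They are transitive on $\ZZ^2$, and some lift interchanges the horizontal and vertical directions.

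Suppose that the surface is a Klein bottle. The axes of the glide reflections in $\Lambda$ form a family of equally spaced parallel lines that is invariant under all lifts. They are therefore diagonal, say the lines $i-j\in\kappa+n\ZZ$. The group $\Lambda$ contains the perpendicular translation through twice the spacing, which is $(n,-n)$, so $n$ is an integer. All points of $\ZZ^2$ have the same distance from the nearest axis, so $n\le2$. This gives a cycle of length at most $2n+2\le6$ in $\Gamma$, a contradiction.

Hence $\Lambda$ is a lattice and $\Gamma\cong\Grid(\Lambda)$. The linear part of a lift interchanging the directions preserves $\Lambda$, and so does $-1$. This gives the required symmetry. A nonzero $(i,j)\in\Lambda$ yields a closed walk without backtracking, of length $|i|+|j|$ if $ij=0$ and of length $|i|+|j|+2$ otherwise. So $\Lambda$ is admissible.
\end{proof}

\begin{proposition}\label{pr:grid}
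If $\Lambda$ is admissible, then $\Grid(\Lambda)$ is vertex-transitive of girth $8$. It is either arc-transitive, or $\Pet(26,5)$ with signature $(8,8,8)$, or has signature
\[
(3,3,4)\ \text{ if }(8,0)\in\Lambda,\qquad (5,5,6)\ \text{ if }(3,3)\in\Lambda\text{ or }(3,-3)\in\Lambda,\qquad (2,2,4)\ \text{ otherwise.}
\]
\end{proposition}

\begin{proof}
The translations and the symmetry of $\Lambda$ give vertex-transitivity. The shortest cycles with zero displacement are the alternating $8$-cycles, and they contribute $(2,2,4)$, where the red edge is listed last. By admissibility there are no shorter cycles. The other $8$-cycles come from vectors $(\pm8,0)$ and $(0,\pm8)$, or from vectors with $ij\ne0$ and $|i|+|j|=6$.

Suppose that $(i,j)\in\Lambda$ with $\{|i|,|j|\}=\{1,5\}$ or $\{2,4\}$. This vector and its image under the symmetry span a lattice of index $|i^2\pm j^2|\in\{12,20,24,26\}$. By Lemma~\ref{lem:basic}(2), $\Lambda$ has index at least $15$. So it equals this lattice, and the index is $20$, $24$ or $26$.

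Now $\Pet(n,k)$ is the grid of the kernel of $(i,j)\mapsto i+kj\pmod n$. Up to a reflection of $\ZZ^2$, the three lattices therefore give the bipartite double cover of the dodecahedron $\Pet(10,2)$, the graph $\Pet(24,5)$ and the graph $\Pet(26,5)$. The first two are arc-transitive, since $\Pet(10,2)$ and $\Pet(24,5)$ are \cite{FGW}. In the third, the vectors $\pm(1,5)$ and $\pm(5,-1)$ contribute $(6,6,4)$, for a total of $(8,8,8)$.

Otherwise, the vectors of length $8$ on the axes contribute $(1,1,0)$ if they are present, and each of the pairs $\pm(3,3)$ and $\pm(3,-3)$ contributes $(3,3,2)$. Two of these possibilities together would put $(6,0)$ or $(1,\pm1)$ in $\Lambda$.
\end{proof}

\section{Girth $8$: the remaining signatures}\label{sec:rest}

For a frame $(a,b,c)$ put $x=ab$, $y=bc$ and $z=ca$, so that $xyz=1$. Any two of these generate a subgroup $E$ of index at most $2$ in $\gen{a,b,c}$. It is nonabelian, because $xzy=(abc)^2\ne1$. The table below rewrites the relations of Lemma~\ref{lem:three} and gives their contributions to the $a$-, $b$- and $c$-edges.
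\[
\begin{array}{lll}
O_c: & x^4=1 & (1,1,0)\\
P_b: & (xy^{-1})^2=1 & (1,2,1)\\
Z_c: & z=x^{-1}yx,\ \text{ equivalently }\ (xy^{-1})^2=x^3\quad & (3,3,2)\\
S: & x^2z^3=1 & (3,2,3)
\end{array}
\]
In particular, $Z_c$ makes $y$ and $z$ conjugate in $E$ and makes $x^3$ central in $E$. The images of $S$ under permutations of the letters are the six relations $p^2q^3=1$ with distinct $p,q\in\{x,y,z\}$. The woven relations are $p^2=q^2$.

\begin{lemma}\label{lem:ZZ}
If $g=8$ and a frame $(a,b,c)$ satisfies $Z_c$ and $Z_a$, then $\Gamma$ is arc-transitive.
\end{lemma}

\begin{proof}
We work in the group generated by three involutions subject to these two relations. The elements $x,y,z$ are conjugate in $E$, so $t=x^3=y^3=z^3$ is central in $E$. Since $(xy^{-1})^2=t$, the group $E/\gen t$ is a quotient of $A_4$. The element $yz^{-1}=yxy$ is conjugate to $txy^{-1}$, so $Z_a$ gives $t=t^3$.

Hence the whole group has order at most $48$, and $\Gamma$ is its Cayley graph. Moreover $(zx^{-1})^2=(t^{-1}y^{-1}x)^2=t=z^3$, which is $Z_b$. So the cyclic permutation of $a,b,c$ induces an automorphism of $\Gamma$.
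\end{proof}

\begin{lemma}\label{lem:S}
Let $g=8$, and let $G$ be regular and generated by a frame $(a,b,c)$ satisfying $S$. Any other relation from Lemma~\ref{lem:three} that holds is one of $O_a$, $O_c$, $P_a$, $x^2y^3=1$, or implies $x^2=y^2$. If $P_a$ holds, then $\Gamma\cong X_{60}$. The graph $X_{60}$ has girth $8$ and signature $(3,4,5)$.
\end{lemma}

\begin{proof}
The element $t=x^2=z^{-3}$ is central in $E$. Let bars denote images modulo the centre of $E$. The group $\bar E$ is not cyclic, so $\bar x,\bar y,\bar z$ are nontrivial. Thus $\bar x$ has order $2$ and $\bar z$ has order $3$. This excludes $O_b$, $Z_c$, $Z_a$, $x^2=z^2$ and $y^2=z^2$. It also excludes $P_b$, because $xy^{-1}=xzx$.

A relation $p^2q^3=1$ makes $\bar p$ and $\bar q$ have orders $2$ and $3$. Apart from $S$, this leaves $x^2y^3=1$ and $y^2z^3=1$. The latter implies $x^2=y^2$, and so does $Z_b$, which makes $y$ conjugate to $x$. Finally, $yz^{-1}=x^{-1}z^{-2}=xz$ is conjugate to $y^{-1}$, so $P_c$ would give $y^2=1$.

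Since $zx^{-1}=t^{-1}y^{-1}$, the relation $P_a$ says that $y^2=t^{-2}$. Then $E/\gen t$ is a quotient of $S_3$, and Lemma~\ref{lem:basic}(3) gives $1=x^6y^6z^6=t^{-5}$. So $S$ and $P_a$ define a group of order at most $60$. In $G$, the element $t\ne1$ has order $5$ and $E/\gen t$ is not cyclic, so $|E|=30$. Since $a$ inverts $t$, it lies outside $E$. Hence $G$ is the group so defined. As $t$ has order $5$ and $\bar y$ has order $2$, none of the other relations holds. The signature is therefore $(3,2,3)+(2,1,1)$, which is $(3,4,5)$ after reordering.

The generators of $X_{60}$ satisfy $S$ and $P_a$, so it remains to check its girth. The graph is bipartite. Sorting by the least frequent letter, as in Lemma~\ref{lem:three}, shows that a relation of length $4$ or $6$ makes $E$ abelian, or says that $p^2=1$, $p^3=1$ or $p^2q^2=1$ for distinct $p,q\in\{x,y,z\}$. Here $E$ maps onto $S_3$, and $x,y,z$ have components $\rho,\rho^{-2},\rho$ in $\Dih(5)$. So none of these relations holds.
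\end{proof}

\begin{proposition}\label{pr:three}
If $g=8$, the group $G=\Aut(\Gamma)$ has three edge orbits, and $\Gamma$ is not woven, then item {\rm(1)}, {\rm(3)} or {\rm(7)} of Theorem~\ref{th:8} holds.
\end{proposition}

\begin{proof}
We list the possible sets of relations, up to permuting the letters. The signatures are then obtained by adding the contributions. Note that $P_b$, $O_a$ and $O_c$ together make $\Gamma$ woven, with the $b$-edges red.

\emph{Case 1: $S$ holds.} Suppose that $x^2y^3=1$ also holds. In the group defined by these two relations put $t=x^2$. Then $E/\gen t$ is a quotient of $A_4$, and $1=x^{12}y^{12}z^{12}=t^{-2}$. So this group has order at most $48$ and equals $G$. Interchanging $a$ and $b$ then induces an automorphism of $\Gamma$, contrary to regularity. By Lemma~\ref{lem:S}, either $\Gamma\cong X_{60}$, or the set is $S$, $SO_a$, $SO_c$ or $SO_aO_c$.

\emph{Case 2: $Z_c$ holds, but no image of $S$ does.} Lemma~\ref{lem:ZZ} excludes $Z_a$ and $Z_b$. The relation $P_b$ would give $x^3=1$, and $P_a$ is excluded by symmetry. The relation $O_c$ would make $x$ central in $E$. Since $y$ and $z$ are conjugate, $O_a$ and $O_b$ are equivalent. So the set is $Z_c$, $Z_cP_c$ or $Z_cO_aO_b$.

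\emph{Case 3: only relations of the forms $O$ and $P$ hold.} Suppose that $P_a$ and $P_b$ hold. By $P_b$, the element $h=x^{-1}y$ is an involution. By $P_a$ we have $(x^3h)^2=1$, so $h$ inverts $x^3$. If $O_c$ held, then $h$ would invert $x$, and $y^2=(xh)^2=1$. Moreover $z^{-2}=(x^2h)^2=(x^{-1}h)^2$ is conjugate to $y^{-2}$, so $O_a$ and $O_b$ are equivalent. The sets with at least two $P$'s are thus $P_aP_b$, $P_aP_bO_aO_b$ and $P_aP_bP_c$.

The sets with one $P$ are $P_b$, $P_bO_b$, $P_bO_c$ and $P_bO_bO_c$. Those with none are $O_aO_c$, $O_aO_bO_c$ and $O_c$. The last has signature $(0,1,1)$, and Theorem~\ref{th:PV} applies.
\end{proof}

We turn to two edge orbits. The next lemma is also needed for girth $9$.

\begin{lemma}\label{lem:F}
For $m\in\{4,5\}$ the element $t=b^m$ is central in $F_m$, and $F_m/\gen t$ is $S_4$ or $A_5$, respectively. The order of $t$ is $2$ in $F_4$ and $8$ in $F_5$.
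\end{lemma}

\begin{proof}
The element $t$ commutes with $b$ and $ab$, and the quotient is the $(2,3,m)$ triangle group. Lemma~\ref{lem:basic}(3) gives $(ab)^N=b^N$ for $N=24$ and $N=60$, respectively. So $t^2=1$ in $F_4$ and $t^8=1$ in $F_5$.

The binary octahedral and binary icosahedral groups contain $A,B\in\mathrm{SU}(2)$ with $A^2=(AB)^3=B^m=-1$. Choose $\zeta\in\mathbb C$ with $\zeta^{m-3}=-\mathrm i$. Then $a=\mathrm iA$ and $b=\zeta B$ satisfy the relations of $F_m$, and $b^m=-\zeta^m$ has order $2$ or $8$, as required.
\end{proof}

\begin{lemma}\label{lem:X48}
The graph $X_{48}$ has girth $8$ and signature $(6,6,6)$. For $k\ge3$, the graph $W(k)$ is vertex-transitive of girth $8$ and signature $(4,6,6)$.
\end{lemma}

\begin{proof}
The graph $X_{48}$ covers the truncated octahedron $\Cay(S_4;a,b)$, whose only cycles of length less than $8$ are its faces. Their words equal $t\ne1$ in $F_4$, so the girth is $8$. In $S_4$ the elements $b$ and $d$ do not commute, $db^{\pm1}$ has order $3$, and $b^3$ is not central. By Lemma~\ref{lem:two}, all girth cycles come from $b^8$ and $ababab^{-3}$. These contribute $(1,1,0)$ and $(5,5,6)$.

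Let $L=\gen u\times\Dih(k)$, where $u$ has order $5$ and $\Dih(k)$ is generated by the involutions $s,s'$. Put $b=us$ and $d=u^2s'$. Consider the graph on $L\times\{0,1\}$ with edges
\begin{equation}\label{eq:W}
(h,0)\sim(hb,0),\qquad (h,1)\sim(hd,1),\qquad (h,0)\sim(h,1).
\end{equation}
Following the $2k$-cycle $\Cay(\Dih(k),\{s,s'\})$ identifies this graph with $W(k)$. The automorphism of $L$ that squares $u$ and interchanges $s$ and $s'$ takes $b$ to $d$ and $d$ to $b^{-1}$. It interchanges the two layers, so $W(k)$ is vertex-transitive.

Colour the edges between the layers red. Blue cycles have length $10$. There is no $8$-cycle with four red edges, since $(ss')^2\ne1$. A relation $d^ib^j=1$ requires $i,j$ to be even and $2i+j\equiv0\pmod5$. The shortest solutions are $\pm(2,-4)$ and $\pm(4,2)$. So the girth is $8$ and a red edge lies on four girth cycles. Each of these has two red and six blue edges, so a blue edge lies on six.
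\end{proof}

\begin{proposition}\label{pr:two}
If $g=8$, the group $G=\Aut(\Gamma)$ has two edge orbits, and $\Gamma$ is not woven, then item {\rm(1)}, {\rm(4)}, {\rm(5)} or {\rm(7)} of Theorem~\ref{th:8} holds.
\end{proposition}

\begin{proof}
If all girth cycles are blue, the signature is $(0,1,1)$ and Theorem~\ref{th:PV} applies. Otherwise $|G_v|\le2$ by Lemma~\ref{lem:big}, and we use Lemma~\ref{lem:two}. If $bd=db$, or if both $(db)^2=1$ and $(db^{-1})^2=1$, then $\Gamma$ is woven. So neither situation occurs.

\emph{Case 1: $a^2=r$.} Conjugation by $a$ interchanges the two relations in (ii), so (v) holds. Put $u=b^6$, $s=b^5$ and $s'=d^5$. Then $b=us$ and $d=u^2s'$. The element $u$ has order $5$ and is central in $L=\gen{b,d}$. So $L=\gen u\times\gen{s,s'}$, where $\gen{s,s'}\cong\Dih(k)$, and $k\ge3$ because $bd\ne db$.

Since $aua^{-1}=u^2$, we have $L\cap\gen a=1$. Hence the vertices $hv$ and $hav$, for $h\in L$, are all distinct. They are joined as in \eqref{eq:W}, so $\Gamma\cong W(k)$.

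\emph{Case 2: $a^2=1$ and {\rm(iv)} holds.} If $(ab)^3=b^4$, then $\Gamma\cong X_{48}$, because $|F_4|=48$.

Suppose that $(ab^2)^3=b^3$. In the group defined by this relation and $a^2=1$, the element $t=b^3$ is central with quotient $A_4$. Also $t^4=(ab^2)^{12}=b^{24}=t^8$. So the group has order at most $48$, and $\Gamma$ is its Cayley graph. The presentation is invariant under $b\mapsto b^{-1}$, which gives an involution $r\in G_v$ centralising $a$ and inverting $b$.

Put $a'=ar$, $p=rb$ and $q=br$. Then $(a',p,q)$ is a frame, and $ab^2ab^2ab^{-1}=a'pqa'qpa'q$. Thus $p(qa'q)p=a'qa'$, and conjugation by $r$ gives the same relation with $p$ and $q$ interchanged. By Lemma~\ref{lem:ZZ}, $\Gamma$ is arc-transitive, a contradiction.

\emph{Case 3: $a^2=1$ and all girth cycles come from $O$, $P^\pm$, $Z^\pm$.} These relations contribute $(1,1,0)$, $(1,1,2)$ and $(3,3,2)$, respectively. At most one of $P^\pm$ holds. At most one of $Z^\pm$ holds, since $b^6\ne1$. Also $O$ and $Z^\pm$ together give $d=b^{\pm1}$. This leaves the entries of Table~\ref{tab}, with $H=\gen{a,b}$ and $R=H_v$.
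\end{proof}

\section{Girth $9$: signatures $(6,6,6)$ and $(8,8,8)$}\label{sec:nine}

Three of the relations in Lemmas~\ref{lem:two} and~\ref{lem:three} define finite groups, and we now identify the resulting graphs.

\begin{lemma}\label{lem:Y60}
The group $\gen{a,b\mid a^2,abab^2ab^3}$ has order $60$. Its Cayley graph $Y_{60}$ has girth $9$ and signature $(6,6,6)$, and is not arc-transitive.
\end{lemma}

\begin{proof}
By \eqref{eq:123} we have $d=b^{-3}ab^{-2}$, and also $d=d^{-2}d^3=b^3d^{-1}b^{-1}=b^5ab^2$. Comparing the two gives $d^4=b^{-8}$. Conjugating by $a$ gives $b^4=d^{-8}=b^{16}$. So $b^{12}=1$, and $b^4=d^4$ is central.

Modulo $\gen{b^4}$, the element $u=ab^2$ satisfies $b^{-1}ubu^{-1}=b^{-1}d=u$. Thus $b^{-1}ub=u^2$ and $1=(ub^{-2})^2=u^5$. So the group has order at most $3\cdot20=60$.

In $\mathrm{AGL}(1,5)\times\ZZ_3$, the elements $a=(\xi\mapsto1-\xi,\,0)$ and $b=(\xi\mapsto3\xi,\,1)$ satisfy the relations. The group they generate contains the translations and maps onto $\ZZ_{12}$ by $a\mapsto6$, $b\mapsto1$. Hence the order is $60$.

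This map to $\ZZ_{12}$ restricts the relators of length at most $9$ to the following:
\[
ab^{\pm6},\qquad ab^iab^{-i}\ (0<|i|\le3),\qquad (db^{-1})^2,\qquad [b,d],
\]
and words $ab^iab^jab^k$ with exponents of one sign and sum $\pm6$. The four displayed types are nontrivial. Indeed, $b^i$ fixes only $0$, which $a$ moves, $d$ fixes only $1$, and $db^{-1}$ is a nontrivial translation. So the girth is $9$.

Among the remaining words, the exponents $(1,1,4)$ are excluded by \eqref{eq:central}. The exponents $(2,2,2)$ fail because $ab^2$ acts as a nontrivial translation. The path $ab^3a$ lies on only one girth cycle, which excludes $(1,3,2)$. So only the defining relator contributes, and the signature is $(6,6,6)$. Every path of length $3$ with a blue middle edge lies on a girth cycle, but the path $bab^{-1}$ does not. Hence $Y_{60}$ is not edge-transitive.
\end{proof}

Let $F=F_5$, $t=b^5$ and $X(k)=\Cay(F/\gen{t^k};a,b)$ for $k\in\{1,2,4,8\}$. The graph $X(1)$ is the truncated icosahedron. Its antipodal map commutes with $A_5$ and reverses orientation, so it is right multiplication by $r_0$.

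The homomorphism $\pi\colon F\to\ZZ_2$ with $\pi(a)=0$ and $\pi(b)=1$ has $\pi(t)=1$. So $F/\gen{t^2}\cong A_5\times\ZZ_2$ and $X(2)=Y_{120}$. For $\delta\in\ZZ_2$, let $Q_\delta=\Cos(A_5\times\ZZ_2,\gen{(r_0,\delta)};a,b)$. Thus $Q_0=Y'_{60}$.

\begin{lemma}\label{lem:cover}
If $g=9$, $G$ has two edge orbits, $|G_v|\le2$, $a^2=1$ and $(ab)^3=b^5$, then $\Gamma$ is one of $X(2)$, $X(4)$, $X(8)$, $Q_0$ and $Q_1$.
\end{lemma}

\begin{proof}
Write $H=\gen{a,b}=F/M$. Since $|F|=480$ and $|H|\ge46$, we have $|M|\le10$. So $M$ has trivial image in $A_5$, that is, $M\le\gen t$. Also $t\notin M$, because $b^5\neq 1$ in $H$. If $H$ is regular, we are done. Otherwise $r\in H$ inverts the central element $t$, so $M=\gen{t^2}$. The image of $r$ in $A_5$ is $r_0$, and $\Gamma$ is $Q_0$ or $Q_1$.
\end{proof}

\begin{lemma}\label{lem:Q0}
The graph $Y_{120}$ has girth $9$ and signature $(6,6,6)$. The graph $Y'_{60}$ has girth $9$ and signature $(8,8,8)$, and is not arc-transitive.
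\end{lemma}

\begin{proof}
A cycle of length at most $9$ in $X(1)$ bounds a face, or the union of a pentagon and an adjacent hexagon. The words of the faces equal $t^{\pm1}$. The other cycles are described by the relator $ababab^{-4}$, which contributes $(6,6,6)$. This proves the first claim.

Any further cycle of $Q_0$ lifts to a walk in $X(1)$ with antipodal ends, whichever vertex we start from. Start along a red edge. The red edges then trace a walk $u_0,\dots,u_m$ in the icosahedron with $u_m=-u_0$, so $m\ge3$. If the cycle has length at most $9$, then $m\le4$.

Suppose that $m=4$. Three consecutive blue segments have length $1$, and we may assume that they are the first three. Then $u_2$ is adjacent or equal to both $u_0$ and $u_4$, which is impossible. So $m=3$. Since $u_0,\dots,u_3$ is a geodesic for every choice of starting edge, all three blue segments have length at least $2$. Thus $Q_0$ has girth $9$, and the new girth cycles have pattern $(2,2,2)$.

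Conversely, a geodesic from $u_0$ to $-u_0$ gives a walk of this pattern with antipodal ends. Its word has an even number of letters $b^{\pm1}$, so it equals $(r_0,0)$ and closes up in $Q_0$. By Lemma~\ref{lem:222}, the new cycles contribute exactly $(2,2,2)$.

The paths $aba$, $b^3$, $ab^2$ and $bab$ lie on $2$, $2$, $1$ and $1$ cycles of pattern $(1,1,4)$, respectively. The half-turn about the edge $u_1u_2$ reverses the geodesic, so consecutive blue segments of a new cycle have opposite signs. Hence the same paths lie on $0$, $0$, $1$ and $0$ new cycles. So every path of length $3$ with a blue middle edge lies on two girth cycles, whereas $bab$ lies on one. Therefore $Q_0$ is not edge-transitive.
\end{proof}

\begin{lemma}\label{lem:K}
The graphs $X(8)$, $X(4)$ and $Q_1$ are arc-transitive, and $X(2)$ is not. Moreover, if $g=9$ and $\Aut(\Gamma)$ is regular and generated by a frame $(a,b,c)$, then $(cac)(bcb)(aba)\ne1$.
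\end{lemma}

\begin{proof}
Let $\hat F=F\rtimes\gen r$, where $r$ centralises $a$ and inverts $b$. Put $p=rb$ and $q=br$. The relator $ababab^{-4}$ becomes $w=(aqa)(pap)(qpq)$. Every permutation of $a,p,q$ takes $w$ to a cyclic shift of $w^{\pm1}$. Hence $\hat F=K\rtimes\gen r$, where
\[
K=\gen{a,p,q\mid a^2,\ p^2,\ q^2,\ w}
\]
has order $480$ and admits $S_3$ permuting its generators. We have $K\cap F=\ker\pi$, and $X(k)$ is the Cayley graph of $K/\gen{t^k}$ for $k=2,4,8$.

Extend the map $F\to A_5$ to $\hat F$ by $r\mapsto r_0$. It takes $K$ onto $A_5$, with a kernel $J$ of order $8$. This kernel is the largest soluble normal subgroup of $K$, so it is characteristic. It contains $t^2$, of order $4$. As $A_5$ is perfect, $J$ maps onto $K/K'\cong\ZZ_2^2$, on which $S_3$ acts faithfully. So $J$ has an automorphism of order $3$, and must be the quaternion group. Consequently $S_3$ permutes the three subgroups of order $4$ in $J$ transitively, and fixes the other subgroups of $J$.

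It follows that $X(8)$, $X(4)$ and the Cayley graph of $K/J$ are arc-transitive. Since $F\cap J=\gen{t^2}$, we have $\hat F/J\cong F/\gen{t^2}$. The image of $r$ in this group lies outside $K/J$, so it is $(r_0,1)$. Thus the Cayley graph of $K/J$ is $Q_1$.

By Lemma~\ref{lem:Q0}, all girth cycles of $X(2)$ come from $w$. Reading off the subwords of $w^{\pm1}$, a path of length $3$ lies on two girth cycles if its first and last edges have the same label, and on one otherwise. So every automorphism of $X(2)$ permutes the three labels globally. An automorphism fixing the identity is therefore induced by an element of $S_3$ that preserves $\gen{t^2}$. As this subgroup has order $4$, the graph $X(2)$ is not arc-transitive.

Finally, suppose that $\Aut(\Gamma)$ is regular and satisfies the relation in the statement. Then it is $K/M$ with $|M|\le10$, so $M\le J$. Every subgroup of $J$ is invariant under a transposition in $S_3$. This gives a nontrivial automorphism of $\Gamma$ fixing $v$, a contradiction.
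\end{proof}

\section{Proof of Theorems \ref{th:8} and \ref{th:9}}\label{sec:proof}

In both proofs we take $G=\Aut(\Gamma)$.

\begin{proof}[Proof of Theorem~\ref{th:8}]
If $\Gamma$ is woven, then item (2) or (6) holds by Lemma~\ref{lem:woven} and Proposition~\ref{pr:grid}. Otherwise Proposition~\ref{pr:three} or Proposition~\ref{pr:two} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:9}]
Suppose that $G$ has three edge orbits. By Lemmas~\ref{lem:three} and~\ref{lem:K}, all girth cycles come from $(abc)^3$, which contributes $(2,2,2)$. Item (2) follows from Theorem~\ref{th:PV}.

Suppose that $G$ has two edge orbits. If all girth cycles are blue, then item (1) holds by Theorem~\ref{th:PV}. Otherwise $|G_v|\le2$ by Lemma~\ref{lem:big}, and Lemma~\ref{lem:two} applies. If $abab^2ab^3=1$, then $\Gamma\cong Y_{60}$ by Lemmas~\ref{lem:basic}(2) and~\ref{lem:Y60}. If $(ab)^3=b^5$, then $\Gamma$ is $Y_{120}$ or $Y'_{60}$ by Lemmas~\ref{lem:cover} and~\ref{lem:K}. The signatures of these two graphs are given by Lemma~\ref{lem:Q0}.

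In the remaining case $(ab^2)^3=1$, and every girth cycle is blue or has pattern $(2,2,2)$. By Lemma~\ref{lem:222}, the cycles of the second kind contribute $(2,2,2)$. If $b^9\ne1$, then item (2) holds.

If $b^9=1$, the signature is $(2,3,3)$. Contract the blue cycles, so that the cycles of pattern $(2,2,2)$ become triangles. At a blue cycle $u_0,\dots,u_8$, these triangles link the red edges at $u_i$ and $u_{i+2}$, and so arrange the nine red edges in a single cycle. We thus obtain a map of type $\{3,9\}$. It is rotary, since $b^2$ rotates it about a vertex and $ab^2$ rotates it about a face. The red edges at $u_i$ and $u_{i+1}$ are four steps apart in this map, so item (3) holds.
\end{proof}

Neither list of signatures can be shortened by a girth argument, as the next result shows.

\begin{proposition}
Every signature in Theorems~\ref{th:8} and~\ref{th:9} is that of a cubic vertex-transitive graph of the corresponding girth. In girth $9$, each of $(0,1,1)$, $(2,2,2)$ and $(2,3,3)$ occurs infinitely often.
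\end{proposition}

\begin{proof}
The named graphs were dealt with above. The lattices $9\ZZ^2$, $8\ZZ^2$ and $\gen{(3,3),(9,-9)}$ give $(2,2,4)$, $(3,3,4)$ and $(5,5,6)$.

Next let $\alpha,\beta$, of orders $2,3$, generate $Q=A_4$ or $A_5$. Take $a=(\alpha,1,0)$ and $b=(\beta,0,1)$ in $Q\times\ZZ_2\times\ZZ_9$. A relator of length at most $8$ has an even number of letters $a$, and exponent sum zero in $b$. So it is $ab^iab^{-i}$ with $|i|\le3$, $[b,d]$ or $(db^{-1})^2$. The first is trivial only for $|i|=3$, and the second is never trivial. The commutator $db^{-1}$ has order $2$ for $A_4$ and $5$ for $A_5$. This gives $(4,4,4)$ and $(2,3,3)$.

For the other signatures we use infinite, finitely generated linear groups. These are residually finite, so they have arbitrarily large finite quotients that are injective on a ball of any given radius. It therefore suffices to find the girth and signature of the infinite Cayley graph.

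In the Coxeter groups defined by $O_c$, by $O_aO_c$ and by $O_aO_bO_c$, the shortest relators are the defining ones. This gives $(0,1,1)$, $(1,1,2)$ and $(2,2,2)$.

The group defined by $P_bO_c$ has a subgroup of index $2$ that is a right-angled Coxeter group on $a$, $c$, $a'=bab$ and $c'=bcb$. Its commuting pairs are $\{a,a'\}$, $\{a,c'\}$ and $\{a',c\}$. The infinite dihedral groups $\gen{a,c}$ and $\gen{a',c'}$ meet trivially, so a relator contains $b$ at least four times. A relator of length $8$ is then a commutator of one of these pairs. This gives $(1,2,3)$.

In girth $9$, the group $\ZZ_2*\ZZ_9$ gives $(0,1,1)$. For $n\in\{9,11\}$, the group $\gen{a,b\mid a^2,b^n,(ab^2)^3}$ is the $(2,3,n)$ triangle group. Its Cayley graph is a truncation of the tessellation $\{3,n\}$ in which turning a corner of a triangle takes at least two blue edges. A cycle with three red edges therefore has length at least $9$, with equality only for the relator $(ab^2)^3$. A cycle with four red edges turns two such corners and has length at least $10$. So the signature is $(2,3,3)$ for $n=9$ and $(2,2,2)$ for $n=11$.
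\end{proof}

Lek\v{s}e and Toledo \cite{LT} proved that a cubic vertex-transitive graph of girth $7$ is arc-transitive whenever all its edges lie on the same number $\lambda$ of girth cycles. Graphs of girth $9$ and order $60$ with $\lambda=6$ and $\lambda=8$ are exhibited in \cite{GJ}. Theorem~\ref{th:9} and Lemmas~\ref{lem:Y60}, \ref{lem:Q0} and~\ref{lem:K} determine exactly when the implication fails in girth $9$ for $\lambda>2$.

\begin{cor}
Let $\Gamma$ be a cubic vertex-transitive graph of girth $9$ in which every edge lies on exactly $\lambda>2$ girth cycles. Then $\Gamma$ is arc-transitive if and only if it is none of $Y_{60}$, $Y'_{60}$ and $Y_{120}$.
\end{cor}

\end{document}
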